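# Sharp and pointwise forms of the Krupski–Plebanek dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ have uncountable cofinality. Krupski and Plebanek proved that a compact convex set of probability measures with no point of character $<\kappa$ contains a measure of Maharam type $\ge\kappa$. We show that it contains $2^\kappa$ measures which, after one common summand is removed, are pairwise singular and have type $\ge\kappa$ on every non-null set. The number $2^\kappa$ is optimal, and the result extends to signed measures. We also prove two dichotomies for a prescribed measure. The first answers a question of Fremlin: under $\mathrm{MA}(\omega_1)$, $P(K)$ is first countable whenever $K$ is. The second answers a question of Pol: every Radon measure on a Rosenthal compactum is countably determined.

## 1. Introduction

Throughout, $K$ is a compact Hausdorff space. The space $C(K)^*$ of signed Radon measures and its subset $P(K)$ of probability measures carry the weak\* topology. We write $\chi(x,X)$ for the character of $X$ at $x$.

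For $\rho\ne0$, the *type* $\operatorname{mt}(\rho)$ is the density character of $L_1(|\rho|)$. We say that $\rho\neq 0$ has *type $\ge\kappa$ everywhere* if $\operatorname{mt}(\rho|_E)\ge\kappa$ for every Borel set $E$ with $|\rho|(E)>0$.

A measure $\mu\in P(K)$ is *countably determined* if there is a countable family $\mathcal H$ of closed sets such that $\mu(U)=\sup\{\mu(H):H\in\mathcal H,\ H\subseteq U\}$ for every open $U$. It is *strongly countably determined* if the members of $\mathcal H$ can be taken to be closed $G_\delta$ sets. The latter holds exactly when $\mu$ is a $G_\delta$ point of $P(K)$ [Pol], [KP].

### Previous results

The following theorem generalizes results of Borodulin-Nadzieja [BN] and of Haydon, Levy and Odell [HLO].

**Theorem** (Krupski–Plebanek [KP, Theorem 2.2]). *Let $\operatorname{cf}\kappa>\omega$ and let $M\subseteq P(K)$ be nonempty, compact and convex. Then either*

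- **(D1)** *some $\mu\in M$ has $\chi(\mu,M)<\kappa$, or*
- **(D2)** *some $\mu\in M$ has $\operatorname{mt}(\mu)\ge\kappa$.*

The refinements known to me concern the whole space of measures, and they draw consequences from the single measure in (D2). For $\kappa\ge\omega_2$, Talagrand's theorem [Ta] gives a continuous map of $P(K)$ onto $[0,1]^\kappa$. For $\kappa=\omega_1$, Plebanek and Sobota [PS] showed that $P(K\times K)$ has uncountable tightness. Under $\diamondsuit$, however, one measure of uncountable type is compatible with countable tightness of $P(K)$ (Koszmider and Silber [KS]).

The dichotomy also says nothing about a measure given in advance. There are two old questions of that kind.

- **Fremlin's question** (see [KP, §3], [P00]). Under $\mathrm{MA}(\omega_1)$, is every Radon measure on a first-countable compactum strongly countably determined? Plebanek proved that under $\mathrm{MA}(\omega_1)$ such measures have countable type [P95], and that the desired conclusion is consistent [P00].
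- **Pol's question** [Pol]. Is every Radon measure on a Rosenthal compactum countably determined? Such measures have countable type (Bourgain; Todorčević [To]). Marciszewski and Plebanek [MP] gave a positive answer for compacta of functions with countably many discontinuities. The general case is listed as open in [PS].

I know of no earlier solution of either question.

### New results

**Theorem A.** *Let $\operatorname{cf}\kappa>\omega$ and let $M\subseteq C(K)^*$ be nonempty, compact and convex. Then either* (D1) *holds, or*

**(D2⁺)** *there are a measure $\nu$ and pairwise singular measures $\rho_t$, $t\in2^\kappa$, such that for every $t$:*

1. *$\nu+\rho_t\in M$;*
2. *$\rho_t$ has type $\ge\kappa$ everywhere;*
3. *$\chi(\nu+\rho_t,M)\le\operatorname{mt}(\rho_t)$.*

*If $M\subseteq P(K)$, the measures $\nu$ and $\rho_t$ can be taken nonnegative. If $M=P(K)$, one can also take $\nu=0$.*

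For $M\subseteq P(K)$, each of the $2^\kappa$ measures $\nu+\rho_t$ witnesses (D2). Section 4 shows that the theorem is sharp, and that under CH it gives $G_\delta$ points in cases where the original dichotomy gives no information.

Call $\kappa$ a *caliber of $\mu$* if, whenever $F_\alpha$ ($\alpha<\kappa$) are compact sets of positive measure, some point lies in $F_\alpha$ for $\kappa$ many $\alpha$.

**Theorem B.** *Let $\mu\in P(K)$ and let $\kappa$ be a regular uncountable caliber of $\mu$. Then either $\chi(\mu,P(K))<\kappa$, or the set $\{x\in K:\chi(x,K)\ge\kappa\}$ has positive outer measure.*

*In particular, under $\mathrm{MA}(\omega_1)$, if $K$ is first countable then so is $P(K)$. Thus Fremlin's question has a positive answer.*

For $K\subseteq[0,1]^X$ and $x\in X$, define $e_x\in C(K)$ by $e_x(g)=g(x)$.

**Theorem C.** *Let $X$ be Polish, let $K\subseteq[0,1]^X$ be compact, and let $\mu\in P(K)$ have countable type. Suppose that $x\mapsto e_x\in L_1(\mu)$ is Borel. Then either $\mu$ is countably determined, or there are $r<s$ and a Cantor set $P\subseteq X$ such that, for every $B\subseteq P$, some $g\in K$ satisfies $g\ge s$ on $B$ and $g\le r$ on $P\setminus B$.*

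*In particular, every Radon measure on a Rosenthal compactum is countably determined. Thus Pol's question has a positive answer in ZFC.*

## 2. Preliminaries

We use the following standard facts.

- In a compact space, the character of a point equals its pseudocharacter.
- $L_1(\rho)$ and $L_2(\rho)$ have the same density character. Hence $\operatorname{mt}(\rho)$ bounds the size of every orthogonal family of nonzero elements of $L_2(\rho)$.
- Every nonempty $C\subseteq P(K)$ has an infimum $\bigwedge C$ in the Banach lattice $C(K)^*$. Since the norm is order continuous, some countable subset of $C$ has the same infimum.
- Radon measures are $\tau$-additive: every union of open sets has a countable subunion of the same measure.

For $D\subseteq C(K)$, let $A(D)$ be the unital $\mathbb Q$-algebra generated by $D$. Let $\Sigma(D)$ be the $\sigma$-algebra generated by $D$, and let $\pi_D:K\to\mathbb R^D$ be the diagonal map. By the Stone–Weierstrass theorem, two measures that agree on $A(D)$ have the same image under $\pi_D$. In particular, they agree on $\Sigma(D)$.

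For compact convex $M\subseteq C(K)^*$ and $\mu\in M$, put
$$M[\mu,D]=\{\eta\in M:\eta(f)=\mu(f)\text{ for all }f\in A(D)\}.$$
This set is compact and convex, and it is an intersection of at most $|D|+\omega$ open subsets of $M$. Conversely, an intersection of $\lambda\ge\omega$ neighbourhoods of $\mu$ contains some $M[\mu,D]$ with $|D|\le\lambda$.

Suppose that the sets $M[\mu_\alpha,D_\alpha]$ decrease while the $D_\alpha$ increase. Their intersection is nonempty, and it equals $M[\mu,\bigcup_\alpha D_\alpha]$ for any of its points $\mu$. We pass limit stages in this way in the recursions of Section 3.

## 3. Proof of Theorem A

Fix $\kappa$ with $\operatorname{cf}\kappa>\omega$. A *cell* of $M$ is a nonempty compact convex subset that is an intersection of fewer than $\kappa$ open subsets of $M$. A cell of a cell is a cell. So is the intersection of a decreasing sequence of cells, because $\operatorname{cf}\kappa>\omega$. Condition (D1) says that some cell is a singleton.

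We first remove a common summand so that every cell has infimum zero. This one property lets us both split cells into singular parts and raise the type everywhere.

**Lemma 1.** *Suppose that $M\subseteq P(K)$ has no singleton cell. There are a cell $N$ and a measure $\nu\ge0$ with $c=1-\|\nu\|>0$ such that $L=c^{-1}(N-\nu)$ is contained in $P(K)$ and every cell of $L$ has infimum $0$. If $M=P(K)$, one can take $N=M$ and $\nu=0$.*

*Proof.* For a cell $C$, put
$$s(C)=\sup\{\|\textstyle\bigwedge C'\|:C'\subseteq C\text{ is a cell}\}.$$
Choose cells $M=N_0\supseteq N_1\supseteq\cdots$ with $\|\bigwedge N_{n+1}\|\ge s(N_n)-2^{-n}$. Let $N=\bigcap_nN_n$ and $\nu=\bigwedge N$.

If $C\subseteq N$ is a cell, then $\bigwedge C\ge\nu$, and for every $n$
$$\|\textstyle\bigwedge C\|\le s(N_n)\le\|\nu\|+2^{-n}.$$
Hence $\bigwedge C=\nu$. Since $N$ is not a singleton, $\|\nu\|<1$. This proves the first assertion.

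Now let $M=P(K)$. It suffices to show that $\zeta=\bigwedge C$ is zero whenever $C=M[\mu,D]$ with $|D|<\kappa$. Let $\eta\ge0$ agree with $\zeta$ on $A(D)$. For every $\sigma\in C$ we have $\sigma-\zeta+\eta\in C$, so $\sigma-\zeta+\eta\ge\zeta$. Taking the infimum over $\sigma$ gives $\eta\ge\zeta$. The total masses agree, so $\eta=\zeta$. If $\zeta\ne0$, it follows that $M[\zeta/\|\zeta\|,D]$ is a singleton cell, a contradiction. ∎

The next lemma gives a single Hahn decomposition for a whole $G_\delta$ family of measures.

**Lemma 2.** *Let $Z$ be a nonempty compact space and let $T:Z\to C(K)^*$ be continuous. There are a nonempty $G_\delta$ set $G\subseteq Z$, a number $a\ge0$, a Borel set $S\subseteq K$ and functions $f_n\in C(K)$ such that, for all $z\in G$:*

- *$\|Tz\|=a$;*
- *$Tz$ is nonnegative on $S$ and nonpositive on $K\setminus S$;*
- *$\big\|f_n\cdot Tz-|Tz|\big\|\le2^{-n}$ for all $n$.*

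*Proof.* The function $z\mapsto\|Tz\|$ is real-valued and lower semicontinuous on a Baire space, so it has a point of continuity $z_0$. Put $a=\|Tz_0\|$. Choose $f_n$ with $\|f_n\|\le1$ and $Tz_0(f_n)>a-2^{-n}$. Let $W_n$ be an open neighbourhood of $z_0$ on which
$$\|Tz\|<a+2^{-n}\quad\text{and}\quad Tz(f_n)>a-2^{-n}.$$
Put $G=\bigcap_nW_n$ and $S=\{x:f_n(x)\to1\}$.

Let $z\in G$. Then $\|Tz\|=a$. Write $Tz=h|Tz|$, where $h$ takes the values $\pm1$. Then
$$\int|f_n-h|\,d|Tz|=\int(1-f_nh)\,d|Tz|=a-Tz(f_n)<2^{-n}.$$
This is the third assertion. The bounds are summable, so $f_n\to h$ almost everywhere with respect to $|Tz|$. This gives the second. ∎

**Lemma 3.** *Suppose that every cell of the compact convex set $L\subseteq P(K)$ has infimum $0$. Let $C=L[\sigma,D]$ with $|D|<\kappa$. There are $\sigma_0,\sigma_1\in C$ and $D'\supseteq D$, with $D'\setminus D$ countable, such that every member of $L[\sigma_0,D']$ is singular to every member of $L[\sigma_1,D']$.*

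*Proof.* Apply Lemma 2 to $Z=C\times C$ and $T(\eta_0,\eta_1)=\eta_0-\eta_1$. Pick $(\sigma_0,\sigma_1)\in G$. By adding countably many functions to $D$, we obtain $D'$ such that the cells $C_i=L[\sigma_i,D']$ satisfy $C_0\times C_1\subseteq G$.

Fix $\eta_1\in C_1$. For every $\eta_0\in C_0$ we have $\eta_1|_S\le\eta_0$. Hence $\eta_1|_S\le\bigwedge C_0=0$. Symmetrically, every $\eta_0\in C_0$ vanishes on $K\setminus S$. ∎

The following is a countable version of the midpoint argument of Douglas [D], which is the basis of the proof in [KP].

**Lemma 4.** *Let $C\subseteq P(K)$ be compact and convex. Let $\sigma_n\in C$ ($n\ge1$) all agree on $A(D)$, and put $\tau=\sum_n2^{-n}\sigma_n\in C$. There are $D'\supseteq D$, with $D'\setminus D$ countable, and bounded $\Sigma(D')$-measurable versions $u_n$ of $1-d\sigma_n/d\tau$, such that for every $\rho\in C[\tau,D']$:*

(a) *$\int vu_n\,d\rho=0$ for every $n$ and every bounded $\Sigma(D)$-measurable $v$;*

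(b) *if $\bigwedge_n\sigma_n=0$, then $\sup_nu_n=1$ holds $\rho$-almost everywhere.*

*Proof.* Choose Baire versions of $d\sigma_n/d\tau$ with values in $[0,2^n]$. They are measurable with respect to countably many continuous functions. Add these to $D$ to obtain $D'$.

Since $\rho=\tau$ on $\Sigma(D')$ and $\tau=\sigma_n$ on $\Sigma(D)$,
$$\int vu_n\,d\rho=\int v\,d\tau-\int v\,d\sigma_n=0.$$
If $\bigwedge_n\sigma_n=0$, then $\inf_n d\sigma_n/d\tau=0$ holds $\tau$-almost everywhere. So the set $\{\sup_nu_n=1\}\in\Sigma(D')$ has $\tau$-measure one, and hence $\rho$-measure one. ∎

**Lemma 5.** *Every nonempty compact convex $C\subseteq P(K)$ contains a measure $\rho$ with $\chi(\rho,C)\le\operatorname{mt}(\rho)$.*

*Proof.* We construct decreasing sets $C_\alpha=C[\tau_\alpha,D_\alpha]$, with increasing $D_\alpha$ and $|D_\alpha|\le|\alpha|+\omega$. Start with $D_0=\emptyset$, so that $C_0=C$.

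If $C_\alpha$ is not a singleton, choose $\sigma_1\ne\sigma_2=\sigma_3=\cdots$ in it. Lemma 4, with $D=D_\alpha$, gives $\tau_{\alpha+1}$, $D_{\alpha+1}$ and a function $w_\alpha=u_1$. For every $\rho\in C_{\alpha+1}$,
$$\int w_\alpha\,d\rho=0,\qquad \int w_\alpha^2\,d\rho=\int w_\alpha^2\,d\tau_{\alpha+1}>0.$$
Since $\int w_\alpha\,d\sigma_1=-\int w_\alpha^2\,d\tau_{\alpha+1}\ne0$, we have $\sigma_1\notin C_{\alpha+1}$.

The sets therefore decrease strictly, and we reach an ordinal $\theta$ with $C_\theta=\{\rho\}$. By Lemma 4(a), the functions $w_\alpha$ ($\alpha<\theta$) are orthogonal in $L_2(\rho)$, and they are nonzero. Thus $\chi(\rho,C)\le|\theta|+\omega\le\operatorname{mt}(\rho)$. ∎

**Proof of Theorem A.** Assume that (D1) fails. Suppose first that $M\subseteq P(K)$, and take $N,\nu,c,L$ from Lemma 1.

*The tree.* As in the Čech–Pospíšil theorem, we build a binary tree of closed sets. For every binary sequence $s$ of length $\alpha\le\kappa$ we define $L_s=L[\sigma_s,D_s]$ with $|D_s|\le|\alpha|+\omega$. Along each branch the sets $L_s$ decrease and the sets $D_s$ increase. Start with $D_\emptyset=\emptyset$, and take intersections at limit stages.

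Let $s$ have length $<\kappa$. Then $L_s$ is a cell of $L$, so it contains a sequence with infimum $0$. Apply Lemma 4 to this sequence, with $C=L$ and $D=D_s$. We obtain a cell $L[\tau,D']\subseteq L_s$ and functions $u_{s,n}$. Apply Lemma 3 to that cell to obtain $L_{s0}$ and $L_{s1}$. Only countably many functions have been added to $D_s$.

For each $t\in2^\kappa$, use Lemma 5 to choose $\eta_t\in L_t$ with $\chi(\eta_t,L_t)\le\operatorname{mt}(\eta_t)$. Put $\rho_t=c\eta_t$. Then $\nu+\rho_t\in M$. Distinct branches split at some node, so the $\rho_t$ are pairwise singular.

*The type.* Fix $t$. Write $\eta=\eta_t$ and $\Sigma_\alpha=\Sigma(D_{t|\alpha})$. Since $\operatorname{cf}\kappa>\omega$, the union $\Sigma=\bigcup_{\alpha<\kappa}\Sigma_\alpha$ is a $\sigma$-algebra.

Let $E$ be a Borel set with $\eta(E)>0$, and let $g$ be a bounded version of the conditional expectation $\mathbb E_\eta(1_E\mid\Sigma)$. Again because $\operatorname{cf}\kappa>\omega$, the function $g$ is $\Sigma_\alpha$-measurable for some $\alpha<\kappa$.

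By Lemma 4(b), for each $\beta\in[\alpha,\kappa)$ we can choose $w_\beta$ among the functions $u_{t|\beta,n}$ so that it is not almost everywhere zero on $E$. If $\alpha\le\beta<\gamma<\kappa$, then $w_\beta w_\gamma$ is $\Sigma$-measurable and $gw_\beta$ is $\Sigma_\gamma$-measurable. Lemma 4(a) gives
$$\int_Ew_\beta w_\gamma\,d\eta=\int(gw_\beta)\,w_\gamma\,d\eta=0.$$
So $L_2(\eta|_E)$ contains $\kappa$ nonzero orthogonal functions. This proves (2).

*The character.* The set $\nu+cL_t$ is an intersection of at most $\kappa$ open subsets of $M$. Hence
$$\chi(\nu+\rho_t,M)\le\kappa+\chi(\eta_t,L_t)\le\operatorname{mt}(\rho_t),$$
which is (3).

*Signed measures.* For general $M$, apply Lemma 2 to the inclusion $M\to C(K)^*$, and choose a cell $N\subseteq G$. It is not a singleton, so $a>0$. Put $h=1_S-1_{K\setminus S}$ and define
$$J:N\to P(K),\qquad J\mu=a^{-1}h\mu=a^{-1}|\mu|.$$
The map $J$ is affine and injective. It is weak\* continuous, being a uniform limit in norm of the weak\* continuous maps $\mu\mapsto a^{-1}f_n\mu$.

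Thus $J[N]$ is a compact convex subset of $P(K)$ with no singleton cell. Apply the case already proved to $J[N]$, and multiply the resulting measures by $ah$. Singularity and types are unchanged. Condition (3) passes from $N$ to $M$ because $N$ is a cell. ∎

## 4. Sharpness and consequences of Theorem A

**The number $2^\kappa$ is optimal.** The space $P(\{0,1\}^\kappa)$ has cardinality $2^\kappa$. All its points have character $\kappa$ and type at most $\kappa$.

**The summand $\nu$ is necessary.** The set $\frac12\delta_x+\frac12P(\{0,1\}^\kappa)$ fails (D1), and no two of its members are singular.

**Uncountable cofinality is necessary.** Let $\kappa=\sup_{n\ge1}\kappa_n$ with $\omega\le\kappa_n<\kappa$. Let $K$ be the one-point compactification of the disjoint union of the cubes $K_n=\{0,1\}^{\kappa_n}$. The set
$$M=\{\mu\in P(K):\mu(K_n)=2^{-n}\text{ for all }n\ge1\}$$
is homeomorphic to $\prod_nP(K_n)$, so it fails (D1). No measure on $K$ has type $\ge\kappa$ everywhere.

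**(D2⁺) is stronger than (D2), even for $M=P(K)$.** Under CH, Kunen's construction gives a compact space $K$ with a measure $\mu$ of type $\omega_1$ whose Borel null sets are all metrizable (see [P20, Theorem 1.2]). Every measure singular to $\mu$ has countable type. So every measure of type $\ge\omega_1$ everywhere is absolutely continuous with respect to $\mu$, and a pairwise singular family of such measures is countable.

By Theorem A, every nonempty compact convex subset of this $C(K)^*$ has a $G_\delta$ point. The original dichotomy gives no information about the sets that contain $\mu$.

**Corollary 6.** *Let $\operatorname{cf}\kappa>\omega$. If some nonempty compact convex $M\subseteq C(K)^*$ fails* (D1)*, then $C(K)^*$ contains an isometric copy of $C(H)^*$ for every compact $H$ of weight at most $\kappa$.*

*Proof.* The space $C(H)^*$ is an $\ell_1$-sum of at most $2^\kappa$ spaces $L_1(\eta)$ with $\operatorname{mt}(\eta)\le\kappa$. By Maharam's theorem, each of them embeds isometrically into each $L_1(|\rho_t|)$. The spaces $L_1(|\rho_t|)$ form an $\ell_1$-sum inside $C(K)^*$. ∎

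The main interest is in the case $\kappa=\omega_1$, where Talagrand's theorem is not available.

The next corollary improves [HLO, Corollary 3C], which gives one measure of type $\ge\mathfrak p$. Here $\mathfrak p$ is the pseudo-intersection number, a regular uncountable cardinal.

**Corollary 7.** *If a bounded sequence $(\lambda_k)$ in $C(K)^*$ has no weak\* convergent convex block subsequence, then $K$ carries $2^{\mathfrak p}$ pairwise singular probability measures of type $\ge\mathfrak p$ everywhere.*

*Proof.* Following [KP, §5], let $M=\bigcap_n\overline{\operatorname{conv}}\{\lambda_k:k\ge n\}$. By Theorem A, it suffices to rule out $M[\mu,D]=\{\mu\}$ with $|D|<\mathfrak p$.

Suppose this holds. For a finitely supported rational probability vector $w$, put $\lambda_w=\sum_kw_k\lambda_k$. Consider the sets
$$\{w:\min\operatorname{supp}w\ge n,\ |\lambda_w(f)-\mu(f)|<1/n\}\qquad(f\in A(D),\ n\ge1).$$
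There are fewer than $\mathfrak p$ of them, and their finite intersections are infinite. So they have an infinite pseudo-intersection, which contains a sequence $(w^j)$ with successive supports. Every cluster point of $(\lambda_{w^j})$ lies in $M[\mu,D]$. Thus $\lambda_{w^j}\to\mu$, a contradiction. ∎

## 5. Proof of Theorem B

Fix $\mu$ and $\kappa$ as in the theorem. A nonempty compact set $F$ is *self-supporting* if all its nonempty relatively open subsets have positive measure. Every Borel set of positive measure contains such a set.

The first two lemmas are essentially known. Lemma 8 is a form of [Pol, Proposition 2], and Lemma 9 is a caliber argument of the kind due to Shapirovskii.

**Lemma 8.** *If $\chi(\mu,P(K))\ge\kappa$ and $D\subseteq C(K)$ has size $<\kappa$, then there is a closed set $Q$ with $\mu(\pi_D^{-1}\pi_D[Q]\setminus Q)>0$.*

*Proof.* Suppose not. For every $\eta\in P(K)[\mu,D]$ and every closed $Q$,
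$$\eta(Q)\le\eta(\pi_D^{-1}\pi_D[Q])=\mu(\pi_D^{-1}\pi_D[Q])=\mu(Q).$$
Hence $\eta\le\mu$, and so $\eta=\mu$. This gives $\chi(\mu,P(K))\le|D|+\omega<\kappa$. ∎

**Lemma 9.** *If $F$ is self-supporting and all its points have character $<\kappa$, then $F$ has a dense subset of size $<\kappa$.*

*Proof.* Suppose not. For $\alpha<\kappa$, recursively choose increasing sets $Y_\alpha\subseteq F$ with $|Y_\alpha|\le|\alpha|+\omega$, and compact sets $H_\alpha\subseteq F\setminus\overline{Y_\alpha}$ of positive measure. Arrange that $Y_\alpha$ meets every nonempty finite intersection of the sets $H_\beta$, $\beta<\alpha$.

The set $Y=\bigcup_\alpha\overline{Y_\alpha}$ is closed, because $\kappa$ is regular and the points of $F$ have character $<\kappa$. Choose $I\subseteq\kappa$ of size $\kappa$ with $\bigcap_{\alpha\in I}H_\alpha\ne\emptyset$. The compact sets $Y\cap H_\alpha$ ($\alpha\in I$) have the finite intersection property, so they have a common point. That point lies in some $\overline{Y_\beta}$. But $\overline{Y_\beta}$ misses $H_\alpha$ for all $\alpha\ge\beta$, a contradiction. ∎

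**Proof of Theorem B.** Suppose that both alternatives fail. Then $\chi(\mu,P(K))\ge\kappa$, and there is a Borel set $G$ of measure one all of whose points have character $<\kappa$ in $K$.

We construct increasing sets $D_\alpha\subseteq C(K)$ of size $<\kappa$, for $\alpha<\kappa$. Start with $D_0=\emptyset$ and take unions at limits. Given $D_\alpha$, use Lemma 8 to choose a closed set $Q_\alpha$ and a self-supporting set
$$F_\alpha\subseteq G\cap\big(\pi_{D_\alpha}^{-1}\pi_{D_\alpha}[Q_\alpha]\setminus Q_\alpha\big).\tag{5.1}$$
By Lemma 9, $F_\alpha$ has a dense subset $Y_\alpha$ of size $<\kappa$. Choose $D_{\alpha+1}\supseteq D_\alpha$ so that the sets $\{f>0\}$, $f\in D_{\alpha+1}$, include a neighbourhood base in $K$ at every point of $Y_\alpha$. Regularity of $\kappa$ keeps all sizes below $\kappa$.

Since $\kappa$ is a caliber, some point $x$ lies in $F_\alpha$ for $\kappa$ many $\alpha$. For these $\alpha$ we have $x\notin Q_\alpha$. Also $x\in G$, so $x$ has a neighbourhood base of size $<\kappa$. By regularity there are an open set $U\ni x$ and a set $I\subseteq\kappa$ of size $\kappa$ such that
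$$x\in F_\alpha\quad\text{and}\quad U\cap Q_\alpha=\emptyset\qquad(\alpha\in I).$$
For $\alpha\in I$, choose $y_\alpha\in Y_\alpha\cap U$ and $f_\alpha\in D_{\alpha+1}$ with
$$y_\alpha\in W_\alpha:=\{f_\alpha>0\}\subseteq U.$$
As $F_\alpha$ is self-supporting, $\mu(W_\alpha\cap F_\alpha)>0$.

Let $\alpha<\beta$ be in $I$. Since $W_\alpha\subseteq U$ misses $Q_\beta$, we have $f_\alpha\le0$ on $Q_\beta$. Since $f_\alpha\in D_\beta$, (5.1) shows that $f_\alpha\le0$ on $F_\beta$ too. Thus $W_\alpha\cap F_\beta=\emptyset$.

The sets $W_\alpha\cap F_\alpha$ ($\alpha\in I$) therefore form an uncountable disjoint family of sets of positive measure. This contradiction proves the dichotomy.

Under $\mathrm{MA}(\omega_1)$, every ccc Boolean algebra has precaliber $\omega_1$. By compactness, $\omega_1$ is then a caliber of every $\mu\in P(K)$. This gives the last assertion of the theorem. ∎

The set-theoretic hypothesis is exactly what is needed.

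**Corollary 10.** *The following are equivalent.*

1. *$\omega_1$ is a caliber of every Radon probability measure on a compact space.*
2. *$P(K)$ is first countable for every first-countable compact $K$.*

*Proof.* Theorem B gives (1)⇒(2). If (1) fails, there is a first-countable compact space carrying a Radon measure of uncountable type (Kunen and van Mill [KM]; see also [P95]). Such a measure is not strongly countably determined, so (2) fails. ∎

## 6. Proof of Theorem C

Refine the Polish topology of $X$ so that $x\mapsto e_x\in L_1(\mu)$ is continuous [Ke, Theorem 13.11]. A Cantor set in the finer topology is also a Cantor set in the original one. Let $\mathfrak A$ be the measure algebra of $\mu$, with the metric $\mu(a\triangle b)$. It is Polish, since $\mu$ has countable type.

Fix rationals $r<s$. Let $(\varphi_x)_{x\in X}$ be one of the two families $(e_x)$ and $(1-e_x)$. Put
$$Z=\{(x,a)\in X\times\mathfrak A:\ a\ne0,\ \varphi_x\le r\text{ a.e. on }a\}.$$
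This is a closed subset of $X\times(\mathfrak A\setminus\{0\})$, so it is Polish. For $W\subseteq Z$, define the closed set
$$H(W)=\bigcap_{(x,a)\in W}\{\varphi_x\le s\}\subseteq K.$$
Closed sets of this form are also used in [MP, Lemma 2.1].

Call $W$ *small* if $\mu(a\cap H(W))>0$ for every $(x,a)\in W$. Let $Z^*$ be obtained from $Z$ by removing all open sets that are countable unions of small sets. Then $Z^*$ is closed in $Z$. By the Lindelöf property, $Z\setminus Z^*$ is a countable union of small sets. Since subsets of small sets are small, it follows that no nonempty relatively open subset of $Z^*$ is small.

### Case 1: $Z^*=\emptyset$ for every choice of $r$, $s$ and $(\varphi_x)$

For each choice, write $Z=\bigcup_nW_n$ with every $W_n$ small. Let $\mathcal H$ be the countable lattice generated by $\emptyset$, $K$ and all the resulting sets $H(W_n)$.

We claim that, for every $x$, the members of $\mathcal H$ contained in $\{\varphi_x\le s\}$ cover almost all of $\{\varphi_x\le r\}$. Otherwise, let $a\ne0$ be the uncovered part. Then $(x,a)\in W_n$ for some $n$. The set $H(W_n)$ is contained in $\{\varphi_x\le s\}$ and meets $a$ in positive measure, a contradiction.

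Call an open set *filled* if the members of $\mathcal H$ contained in it cover almost all of it. By varying $r$ and $s$, we see that all the sets $\{e_x<c\}$ and $\{e_x>c\}$ are filled. Filled sets are closed under finite intersections and, by $\tau$-additivity, under arbitrary unions. So every open set is filled. Since $\mathcal H$ is closed under finite unions, $\mu$ is countably determined.

### Case 2: $Z^*\ne\emptyset$ for some choice

**Claim.** *Let $(x,a)\in Z^*$, let $O$ be an open neighbourhood of it in $Z^*$, and let $0\ne b\le a$. Then some $(x',a')\in O$ satisfies $\mu(b\cap\{\varphi_{x'}>s\})>0$.*

Suppose not. By $\tau$-additivity, $\mu(b\setminus H(O))=0$. The set
$$O'=\{(x',a')\in O:\mu(a\triangle a')<\mu(b)\}$$
is nonempty and open in $Z^*$. Every $(x',a')\in O'$ satisfies $\mu(a'\cap b)>0$, and hence $\mu(a'\cap H(O'))>0$. So $O'$ is small. This contradiction proves the claim.

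For $m\ge1$, let
$$\Omega_m=\Big\{(x_i,a_i)_{i<m}\in(Z^*)^m:\ \bigcap_{i<m}a_i\ne0\Big\}.$$
This set is open. Let $R_m$ consist of those tuples in $\Omega_m$ which, for every $I\subseteq m$, satisfy
$$\mu\Big(\bigcap_{i\in I}\{\varphi_{x_i}>s\}\cap\bigcap_{i\notin I}a_i\Big)>0.\tag{6.1}$$

We show that $R_m$ is open and dense in $\Omega_m$. It suffices to treat (6.1) for one fixed $I$.

For openness, note that (6.1) says that
$$\int\prod_{i\in I}(\varphi_{x_i}-s)^+\prod_{i\notin I}1_{a_i}\,d\mu>0,$$
and this integral depends continuously on the tuple.

For density, take a tuple in $\Omega_m$ and an open box $\prod_iO_i\subseteq\Omega_m$ around it. Start with $b=\bigcap_ia_i$. For each $i\in I$ in turn, use the claim to find $(x_i',a_i')\in O_i$ with $b\cap\{\varphi_{x_i'}>s\}\ne0$, and replace $b$ by this intersection. Leave the coordinates outside $I$ unchanged. The resulting tuple lies in the box, and the final $b$ witnesses (6.1) for it.

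We now carry out a fusion in the style of Mycielski's theorem. Fix a complete compatible metric on $Z^*$. We construct nonempty open sets $O_t\subseteq Z^*$, for $t\in2^{<\omega}$, such that
$$\overline{O_{ti}}\subseteq O_t,\qquad\operatorname{diam}O_t\le2^{-|t|},\qquad\prod_{t\in2^n}O_t\subseteq R_{2^n}.$$
The construction can start because $\Omega_1=Z^*\ne\emptyset$. Given level $n$, choose a point in each $O_t$ and list each of these points twice. This tuple lies in $\Omega_{2^{n+1}}$. Move it into $R_{2^{n+1}}$, keeping each coordinate in its set $O_t$. Sufficiently small neighbourhoods of the new coordinates form level $n+1$.

The scheme defines a continuous map $y\mapsto(x_y,a_y)$ from $2^\omega$ to $Z^*$. Let $B_0,B_1\subseteq2^\omega$ be disjoint finite sets. Choose $n$ so that the elements of $B_0\cup B_1$ have distinct restrictions to $n$. Complete the corresponding points of $Z^*$ to a tuple in $\prod_{t\in2^n}O_t$. By (6.1) and the definition of $Z$, some $g\in K$ satisfies
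$$\varphi_{x_y}(g)\le r\quad(y\in B_0),\qquad\varphi_{x_y}(g)\ge s\quad(y\in B_1).$$

In particular $y\mapsto x_y$ is injective, so its range $P$ is a Cantor set. By compactness of $K$, such a $g$ exists for every partition $2^\omega=B_0\cup B_1$. This is the second alternative of the theorem. If $\varphi_x=1-e_x$, the thresholds are $1-s<1-r$.

### Rosenthal compacta

Let $K$ be a pointwise compact set of Baire-one functions on a Polish space $X$, and let $\mu\in P(K)$. After composing with a homeomorphism $\mathbb R\to(0,1)$, we may assume that $K\subseteq[0,1]^X$. We use two known facts.

- The measure $\mu$ has countable type ([To]; [MP, Theorem 4.3]).
- For every $\eta\in P(K)$, the barycentre $x\mapsto\int e_x\,d\eta$ is a Baire-one function ([BFT]; [G, Proposition 7]).

By the second fact, $x\mapsto\int he_x\,d\mu$ is Borel for every $h\in L_\infty(\mu)$. By the first, $L_1(\mu)$ is separable, so its norm is the supremum of countably many such functionals. Hence $x\mapsto e_x\in L_1(\mu)$ is Borel, and the dichotomy applies.

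The second alternative, applied to a non-Borel set $B\subseteq P$, would give a non-Borel function in $K$. Therefore $\mu$ is countably determined. ∎
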